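\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\res}{\operatorname{res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Quantum invariants of almost all Dehn surgeries]{Quantum invariants distinguish almost all Dehn surgeries on a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}


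\begin{document}

\begin{abstract}
We prove that the $\mathrm{SO}_3$ Witten--Reshetikhin--Turaev invariants distinguish all but finitely many pairs of Dehn surgeries on a knot $K$ in $S^3$, provided that some colored Jones polynomial of $K$ differs from $1$. This hypothesis is also necessary. Thus, up to finitely many pairs of slopes on each knot, the quantum form of the cosmetic surgery conjecture is equivalent to the detection of the unknot by the colored Jones polynomials.

We also show that each large prime level $r$ leaves only a bounded number of classes mod $r$ for the denominators of a cosmetic pair with given numerator, and that the invariants of any infinite set of surgeries determine the colored Jones polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $E_K$, and let $E_K(s)$ be the Dehn filling of slope $s$. Two distinct slopes $s,s'$ are \textit{purely cosmetic} if there is an orientation-preserving homeomorphism from $E_K(s)$ to $E_K(s')$. Gordon \cite{Gor91} conjectured that this happens only for the unknot, and made a similar prediction in every $3$-manifold. The slope $0$ is singled out by homology, and we leave it aside throughout. Every slope is then written $a/b$ with $a>0$ and $a,b$ coprime, including $\infty=1/0$.

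The earliest obstructions came from finite type invariants. Boyer and Lines \cite{BL90} used the second derivative of the Alexander polynomial $\Delta_K$, Ichihara and Wu \cite{IW19} used the third derivative of the Jones polynomial, and Ito \cite{Ito20} used the LMO invariant up to degree three. Hyperbolic geometry leaves finitely many candidate pairs on a hyperbolic knot \cite{BHW99,FPS22}. Heegaard Floer homology reduced the problem to the pairs $\{\pm 2\}$ and $\{\pm\frac1k\}$ \cite{NW15,Han23}, and Daemi, Lidman and Miller Eismeier \cite{DLM24} excluded the second family with instantons. A proof of the conjecture in $S^3$ has now been announced in \cite{OAI26}. For recent work on other $3$-manifolds and on orientation-reversing homeomorphisms, see \cite{Lee26} and \cite{Ren26}.

Detcherry \cite{Det21} asked what the Witten--Reshetikhin--Turaev (WRT) invariants can say about this problem. He showed that at each prime level $r\geq 5$, a purely cosmetic pair whose denominators are prime to $r$ imposes a linear relation on the values of the colored Jones polynomials at an $r$-th root of unity. At level $5$ the relation says that the Jones polynomial equals $1$ at $e^{2i\pi/5}$. This test is very effective in practice, and it is still used \cite{Ich26}. However, each level is blind to infinitely many knots, and it was not clear how much all the levels achieve together. This is the question we study.

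We write $\tau_r$ for the $\mathrm{SO}_3$ WRT invariant at level $r$, normalized by $\tau_r(S^3)=1$. We write $J_{K,n}$ for the $n$-th normalized colored Jones polynomial, so that $J_{K,1}=1$ and $J_{K,2}$ is the Jones polynomial.

\begin{definition}
Two distinct slopes $s,s'$ on $K$ form an \textit{$r$-cosmetic pair} if $\tau_r(E_K(s))=\tau_r(E_K(s'))$. They form a \textit{quantum cosmetic pair} if they are $r$-cosmetic for infinitely many primes $r$.
\end{definition}

The natural hope is the following.

\begin{conjecture}\label{conj:quantum}
A non-trivial knot in $S^3$ has no quantum cosmetic pair.
\end{conjecture}

This implies Gordon's conjecture in $S^3$. It does not follow from it, because the WRT invariants do not separate $3$-manifolds \cite{Lic93}. It also implies that the colored Jones polynomials detect the unknot. Our main result says that, apart from finitely many pairs on each knot, unknot detection is the only difficulty.

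\begin{theorem}\label{thm:main}
Let $K$ be a knot in $S^3$. Then $K$ has only finitely many quantum cosmetic pairs if and only if $J_{K,n}\neq 1$ for some $n$.
\end{theorem}

For such a knot, every pair of surgeries outside a finite set is therefore distinguished at all but finitely many prime levels. The theorem applies however many of the earlier obstructions vanish, and it makes no assumption on the geometry of $K$. Its proof uses no Floer homology.

\begin{corollary}\label{cor:classes}
Let $K$ be a non-trivial knot which is fibered, or alternating, or not topologically slice, or has at most $22$ crossings. Then $K$ has only finitely many quantum cosmetic pairs.
\end{corollary}

\begin{proof}
In the first three cases $\Delta_K\neq 1$, and the colored Jones polynomials determine $\Delta_K$ by Theorem \ref{thm:loop} below. In the last case $J_{K,2}\neq 1$ by \cite{TS18}.
\end{proof}

The level $5$ obstruction of \cite{Det21} restricts the denominator of a cosmetic slope mod $5$. There is a statement of this kind at every large prime level, with a bound that does not depend on the level.

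\begin{theorem}\label{thm:level}
Let $K$ be a knot with $J_{K,n}\neq 1$ for some $n$. There are constants $B$ and $r_0$ with the following property. Let $r>r_0$ be a prime and let $a>0$ be prime to $r$. Then the $r$-cosmetic pairs $\{a/b,a/b'\}$ with $r\nmid bb'(b-b')$ fall into at most $B$ classes $(b,b')$ mod $r$.
\end{theorem}

In particular, if $\{\pm\frac1k\}$ is $r$-cosmetic, then $k$ lies in one of at most $B+1$ classes mod $r$. We can also compare two different knots.

\begin{theorem}\label{thm:twoknots}
Let $K,K'$ be knots with $J_{K,n}\neq J_{K',n}$ for some $n$. Then only finitely many slopes $s$ satisfy $\tau_r(E_K(s))=\tau_r(E_{K'}(s))$ for infinitely many primes $r$.
\end{theorem}

Taking for $K'$ the mirror image of $K$, we see that if some $J_{K,n}(q)$ is not symmetric under $q\mapsto q^{-1}$, then the WRT invariants rule out all but finitely many chirally cosmetic pairs of the form $\{\pm s\}$.

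\begin{remark}
We do not prove Conjecture \ref{conj:quantum} itself. We do not show that the finite set in Theorem \ref{thm:main} is empty, although a finite set containing it can be computed (Remark \ref{rk:effective}). Nor do we treat knots in other $3$-manifolds. What is new is that quantum invariants tell the surgeries apart, and not the fact that the surgeries differ.
\end{remark}

Let us describe the method. Expanding $\tau_r(E_K(a/b))$ near $1$ gives a sequence of polynomials in $b/a$ and $1/a$. This step goes back to Ohtsuki \cite{Oht96} and Rozansky \cite{Roz98b}, and we carry it out with the Laplace transform of Beliakova, Blanchet and Le \cite{BBL08}. Quantum cosmetic pairs then become rational points of an affine variety $\mathcal{Z}_K\subset\C^3$, defined by infinitely many equations. Rather than solving the first few equations, we look at all of them at infinity, where only the first non-trivial term of Rozansky's loop expansion survives. For most knots $\mathcal{Z}_K$ has no point at infinity, so it is finite. For some knots, including torus knots, it does contain curves. We locate these curves by following a pole of $1/\Delta_K$ to all orders, and find that they miss the points coming from slopes. The idea of reading such poles in the Borel plane is borrowed from resurgence theory, see for instance \cite{GMP16}.

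Section \ref{sec:prelim} recalls the results we use on quantum invariants and proves a lemma on Gaussian averages. Section \ref{sec:surgery} contains the surgery formulas. In Section \ref{sec:proofs} we determine $\mathcal{Z}_K$ up to a finite set and prove the three theorems.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The $\mathrm{SO}_3$ invariants of Dehn surgeries}

Let $r\geq 5$ be a prime and let $\zeta$ be a primitive $r$-th root of unity. A fraction in the exponent of $\zeta$ is always computed in $\Z/r\Z$. The invariant $\tau_r$ is the invariant $\tau_r'$ of Kirby and Melvin \cite{KM91}. In the notation of \cite{Det21} it is $Z_r(M)/Z_r(S^3)$. We denote the unknot by $O$.

\begin{proposition}\cite{Jef92,BL07,Le08}\label{prop:gauss}
Let $a/b$ be a slope with $r\nmid ab$. There is a constant $\kappa$, independent of $K$, such that
$$\tau_r(E_K(a/b))=\kappa\sum_{n=1}^{r-1}\zeta^{\frac{an^2}{4b}}\big(\zeta^{\frac n2}-\zeta^{-\frac n2}\big)\big(\zeta^{\frac{n}{2b}}-\zeta^{-\frac{n}{2b}}\big)J_{K,n}(\zeta).$$
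Moreover, there is $d\in\Z/r\Z$, given by a Dedekind sum, such that
$$\tau_r(E_O(a/b))=\zeta^d\,\theta_a,\qquad\text{where}\quad \theta_a=\Big(\frac ar\Big)\frac{\zeta^{1/2a}-\zeta^{-1/2a}}{\zeta^{1/2}-\zeta^{-1/2}}.$$
\end{proposition}

Here $(\frac ar)$ is the Legendre symbol. Note that $\theta_a$ is a unit of $\Z[\zeta]$ and is congruent to $\pm a^{-1}$ modulo $\zeta-1$. A different orientation convention would replace $K$ by its mirror image, which affects none of our statements.

\subsection{Two expansions of the colored Jones polynomials}

Let
$$\sigma_k(t,q)=\prod_{j=1}^k(t+t^{-1}-q^j-q^{-j}).$$

\begin{theorem}\cite{Hab08}\label{thm:habiro}
There are $C_k\in\Z[q^{\pm1}]$, with $C_0=1$, such that
$J_{K,n}(q)=\sum_{k\geq 0}C_k(q)\,\sigma_k(q^n,q)$ for all $n\geq 1$.
\end{theorem}

The series $\sigma_k(e^x,e^h)$ has no term of total degree less than $2k$. We can therefore define even power series $R_k(x)\in\QQ[[x]]$ by
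\begin{equation}\label{eq:loop}
\sum_{k\geq0}C_k(e^h)\,\sigma_k(e^x,e^h)=\sum_{k\geq 0}h^kR_k(x).
\end{equation}
Setting $x=nh$ in \eqref{eq:loop} gives $J_{K,n}(e^h)$. So the $R_k$ and the $J_{K,n}$ determine each other. We normalize the Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$.

\begin{theorem}\cite{BG96,Roz98a}\label{thm:loop}
There are symmetric Laurent polynomials $P_k\in\QQ[t^{\pm1}]$, with $P_0=1$, such that
$$R_k(x)=\frac{P_k(e^x)}{\Delta_K(e^x)^{2k+1}}.$$
\end{theorem}

We put
$$f_k(x)=\sinh(x/2)R_k(x).$$
These are odd meromorphic functions with period $4i\pi$. Since $\Delta_K(1)\neq0$, the poles of $f_0$ are exactly the zeros of $\Delta_K(e^x)$.

\subsection{Gaussian averages}
\label{sec:gaussian}

We define a linear bijection $\varphi\mapsto\langle\varphi\rangle$ from the even Laurent series in $w$ to $\C((\eps))$, term by term, by
$$\langle w^{2m}\rangle=(-4\eps)^m\,\frac{\Gamma(m+\frac12)}{\Gamma(\frac12)},\qquad m\in\Z.$$
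For $u\neq0$ and an even series $\varphi(x)$, let $\langle\varphi\rangle_u=\langle\varphi(\sqrt u\,w)\rangle$. Extending this by zero to odd series, we have $\langle e^{cx}\rangle_u=e^{-\eps uc^2}$.

A check on monomials gives the integration by parts formula $\langle w\psi\rangle=-2\eps\langle\psi'\rangle$ for odd $\psi$. Equivalently,
\begin{equation}\label{eq:parts}
\eps^{-1}\langle\varphi\rangle=\langle-2(\varphi/w)'\rangle.
\end{equation}
Let $\mathcal{B}$ be the set of series $\eps^N\langle\varphi\rangle$, where $N\in\Z$ and $\varphi$ is an even meromorphic function on $\C$. By \eqref{eq:parts}, the exponent $N$ can always be increased, so $\mathcal{B}$ is a $\C[\eps^{\pm1}]$-module. For $w_0\neq0$ we define
$$\res_{w_0}\big(\eps^N\langle\varphi\rangle\big)=\eps^N\Res_{w=w_0}\Big(e^{(w^2-w_0^2)/4\eps}\varphi(w)\Big)\in\C[\eps^{\pm1}].$$
The derivative of $e^{w^2/4\eps}\varphi(w)/w$ has no residue, so this is compatible with \eqref{eq:parts}. Hence $\res_{w_0}$ is a well-defined $\C[\eps^{\pm1}]$-linear map on $\mathcal{B}$.

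\begin{lemma}\label{lemma:borel}
Let $\varphi_1,\varphi_2$ be even meromorphic functions such that $\langle\varphi_1\rangle=e^{\gamma\eps}\langle\varphi_2\rangle$ for some $\gamma\in\C^*$. Then $\varphi_1$ and $\varphi_2$ have no pole in $\C^*$.

Consequently, if $B_1,B_2\in\mathcal{B}$ satisfy $B_1=e^{\gamma\eps}B_2$, then $\res_{w_0}B_1=\res_{w_0}B_2=0$ for all $w_0\neq 0$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\varphi_2$. We view even functions of $w$ as functions of $\xi=-w^2/4$. The Borel transform $\mathbf{B}\colon\eps^m\mapsto\xi^{m-1/2}/\Gamma(m+\frac12)$ sends $\langle\varphi\rangle$ to $\varphi/\sqrt{\pi\xi}$. On power series, it turns multiplication by $\eps$ into integration from $0$.

Let $p$ be the principal part of $\varphi_2$ at $0$, and let $g=(\varphi_2-p)/\sqrt{\pi\xi}$. For small $\xi$ the hypothesis becomes
$$\frac{\varphi_1}{\sqrt{\pi\xi}}=\mathbf{B}\big(e^{\gamma\eps}\langle p\rangle\big)+g(\xi)+\int_0^\xi k(\xi-\eta)g(\eta)\,d\eta,\qquad k(z)=\sum_{j\geq1}\frac{\gamma^jz^{j-1}}{j!\,(j-1)!}.$$
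The first term on the right is $\xi^{-1/2}$ times a function holomorphic on $\C^*$.

Suppose that $\xi_0\neq0$ is a pole of $g$. Continue the identity analytically to a point near $\xi_0$, and then once around $\xi_0$. Every term other than the integral returns to its initial value. Therefore
$$\Res_{\eta=\xi_0}k(\xi-\eta)g(\eta)=0$$
for all $\xi$ near $\xi_0$. This is a non-trivial linear differential equation with constant coefficients for $k$, so $k$ is an exponential polynomial. But $k$ is an entire function of order $\frac12$ which is not a polynomial. This is a contradiction.

The last assertion follows by writing $B_1$ and $B_2$ with the same exponent $N$.
\end{proof}

\section{Surgery formulas for $\tau_r$}
\label{sec:surgery}

The polynomials $\chi_j(t)=\sum_{|i|\leq j}t^i$, for $j\geq 0$, form a basis of the symmetric Laurent polynomials in $t$. Given a slope $a/b$, we define a $\Z[q^{\pm1}]$-linear map with values in $\Z[q^{\pm1/a}]$ by
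$$L_{a,b}(\chi_j)=q^{-j(j+1)b/a}\chi_j(q^{1/a}).$$

\begin{proposition}\label{prop:laplace}
If $r\nmid ab$, then for any $m\geq r$ we have
$$\tau_r(E_K(a/b))=\zeta^d\,\theta_a\sum_{k=0}^{m}C_k(\zeta)\,L_{a,b}(\sigma_k)\big|_{q=\zeta}.$$
\end{proposition}

\begin{proof}
For $1\leq n\leq r-1$, the sum in Theorem \ref{thm:habiro} stops before $k=r$. The term $n=0$ may be added to the sum in Proposition \ref{prop:gauss}, since it vanishes. So it suffices to evaluate that sum, over $n\in\Z/r\Z$, with $J_{K,n}(\zeta)$ replaced by $\chi_j(\zeta^n)$.

Let $\nu=j+\frac12$, so that $(\zeta^{n/2}-\zeta^{-n/2})\chi_j(\zeta^n)=\zeta^{\nu n}-\zeta^{-\nu n}$. Completing the square gives $\sum_n\zeta^{an^2/4b+cn}=\mathfrak{g}\,\zeta^{-c^2b/a}$, where $\mathfrak{g}$ is a Gauss sum. Hence our sum equals
$$-2\mathfrak{g}\,\zeta^{-1/4ab}\,\zeta^{-\nu^2b/a}\big(\zeta^{\nu/a}-\zeta^{-\nu/a}\big).$$
Dividing by its value for $j=0$, which corresponds to the unknot, we obtain $L_{a,b}(\chi_j)|_{q=\zeta}$.
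\end{proof}

We now expand this formula near $q=1$. For an odd power series $f(x)$, set
$$G[f](U,Y)=\frac{\big(e^{-U(\partial_x^2-\frac14)}f\big)(Y)}{\sinh(Y/2)}\in\C[[U,Y]].$$
If $f=O(x^{2m+1})$, then $G[f]$ has no term of total degree less than $m$. Moreover,
\begin{equation}\label{eq:Gchi}
G\big[\sinh(x/2)\chi_j(e^x)\big]=e^{-j(j+1)U}\chi_j(e^Y).
\end{equation}

\begin{definition}
We put
$$F_K(u,y;h)=\sum_{k\geq0}h^k\,G[f_k](hu,hy)\in 1+h\,\QQ[u,y][[h]],$$
and we define polynomials $\lambda_N$ by $\log F_K=\sum_{N\geq1}\lambda_N(u,y)h^N$.
\end{definition}

By \eqref{eq:loop}, we also have
\begin{equation}\label{eq:Fhabiro}
F_K(u,y;h)=\sum_{k\geq0}C_k(e^h)\,G\big[\sinh(x/2)\sigma_k(e^x,e^h)\big](hu,hy).
\end{equation}
The $k$-th term here is $O(h^k)$, because $\sigma_k(e^x,e^h)$ involves only monomials $h^ix^{2m}$ with $i+2m\geq2k$. By \eqref{eq:Gchi}, each term is an integer combination of exponentials $e^{h(c+c'u+c''y)}$ with $c,c',c''\in\Z$. So the coefficients of $F_K$ and of $\log F_K$ up to order $N$ lie in $\Z[\frac1{N!}][u,y]$.

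For a prime $r>N+1$, there is a ring isomorphism
$$\Z[\zeta]/(\zeta-1)^{N+1}\simeq\F_r[h]/(h^{N+1})$$
sending $\zeta^c$ to $e^{ch}$ for every $c\in\Z/r\Z$.

\begin{proposition}\label{prop:congruence}
Let $r>N+1$ be a prime with $r\geq5$. Let $a/b$ be a slope with $r\nmid ab$, or the slope $1/0$. Then, for some $d\in\F_r$ independent of $K$,
$$\tau_r(E_K(a/b))=e^{dh}\,\theta_a\,F_K\big(\tfrac ba,\tfrac1a;h\big)\qquad\text{in }\F_r[h]/(h^{N+1}).$$
\end{proposition}

\begin{proof}
At $(u,y)=(b/a,1/a)$, the $k$-th term of \eqref{eq:Fhabiro} is the expansion of $C_k\,L_{a,b}(\sigma_k)$ at $q=e^h$. This Laurent polynomial in $q^{1/a}$ is therefore divisible by $(q^{1/a}-1)^k$. So the terms with $k>N$ in Proposition \ref{prop:laplace} vanish modulo $(\zeta-1)^{N+1}$, and the other terms give the formula. For the slope $1/0$, both sides equal $1$ with $d=0$, since $F_K(0,1;h)=J_{K,1}(e^h)$.
\end{proof}

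\begin{corollary}\label{cor:equations}
\begin{enumerate}
\item[(i)] Let $r>N+1$, and let $\{a/b,a/b'\}$ be an $r$-cosmetic pair with $r\nmid abb'$. Then $\lambda_j(\frac ba,\frac1a)\equiv\lambda_j(\frac{b'}a,\frac1a)$ mod $r$ for $2\leq j\leq N$.
\item[(ii)] If $\{a/b,a'/b'\}$ is a quantum cosmetic pair, then $a=a'$, and $\lambda_j(\frac ba,\frac1a)=\lambda_j(\frac{b'}a,\frac1a)$ for all $j\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), cancel the unit $\theta_a$ and take logarithms. The factors $e^{dh}$ only affect the coefficient of $h$.

For (ii), the constant terms give $a\equiv\pm a'$ mod $r$ for infinitely many primes $r$, so $a=a'$. The argument for (i), which also allows the slope $1/0$, then gives each equality modulo infinitely many primes.
\end{proof}

We end this section with two properties of $G$.

\begin{lemma}\label{lemma:injective}
Let $(u,y)\in\C^2\setminus\{0\}$. If $G[f](\eps u,\eps y)=0$ in $\C[[\eps]]$, then $f=0$.
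\end{lemma}

\begin{proof}
If $u=0$, the series is $f(\eps y)/\sinh(\eps y/2)$. If $u\neq0$ and $f=cx^{2m+1}+O(x^{2m+3})$ with $c\neq0$, then the coefficient of $\eps^m$ is $2c(-u)^m(2m+1)!/m!$, which is not zero.
\end{proof}

Write $s_\kappa(x)=\sinh(\kappa x)/\kappa$, with $s_0(x)=x$.

\begin{lemma}\label{lemma:average}
For $u\neq0$ and $f$ odd, we have
$$s_{y/2}(\eps)\,G[f](\eps u,\eps y)=-\frac1u\,e^{\eps(u+y^2/u)/4}\,\big\langle f\,s_{y/2u}\big\rangle_u.$$
\end{lemma}

\begin{proof}
Let $\kappa=y/2u$. The identity $(e^{-\eps u\partial_x^2}f)(\eps y)=e^{\eps y^2/4u}\langle fe^{-\kappa x}\rangle_u$ holds for $f=e^{\nu x}$. Expanding in $\nu$, it holds for all power series. When $f$ is odd, $\langle fe^{-\kappa x}\rangle_u=-\kappa\langle fs_\kappa\rangle_u$. This proves the lemma for $y\neq 0$. Each coefficient of both sides is a polynomial in $y$, so the case $y=0$ follows.
\end{proof}

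\section{Proof of the main theorems}
\label{sec:proofs}

Until further notice, $K$ is a knot with $J_{K,n}\neq1$ for some $n$, and $\Delta=\Delta_K$.

\begin{definition}
For $N\geq2$, let
$$\mu_N(u,u',y)=\frac{\lambda_N(u,y)-\lambda_N(u',y)}{u-u'}\in\QQ[u,u',y].$$
We denote by $\mathcal{Z}_K\subset\C^3$ the set of common zeros of all the $\mu_N$.
\end{definition}

By Corollary \ref{cor:equations}, a quantum cosmetic pair has the form $\{a/b,a/b'\}$ and gives a point $(\frac ba,\frac{b'}a,\frac1a)$ of $\mathcal{Z}_K$.

If $\Delta\neq1$, put $\ell=0$ and $H=\log G[f_0]$. If $\Delta=1$, let $\ell\geq1$ be the least index with $R_\ell\neq0$, and put $H=G[f_\ell]$. In the second case $R_\ell$ is a Laurent polynomial in $e^x$. It is not constant, because $\sum_kh^kR_k(h)=J_{K,1}(e^h)=1$ forces $R_\ell(0)=0$.

Since $G[\sinh(x/2)]=1$, in both cases we have
$$\log F_K=h^\ell H(hu,hy)+\sum_{k>\ell}h^kH^{(k)}(hu,hy)$$
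for some power series $H^{(k)}$. Let $H_m$ be the homogeneous part of $H$ of degree $m$. Then $\lambda_N$ has degree at most $N-\ell$, and its part of that degree is $H_{N-\ell}$. So for $N\geq 2$ and $N>\ell$, the polynomial $\mu_N$ has degree at most $N-\ell-1$, and its part of that degree is
$$\mu_N^{\mathrm{top}}=\frac{H_{N-\ell}(u,y)-H_{N-\ell}(u',y)}{u-u'}.$$
Every point at infinity of $\mathcal{Z}_K$ is a common zero of these forms. They involve all the $H_m$ with $m\geq2$ if $\ell=0$, and all the $H_m$ with $m\geq1$ if $\ell\geq1$.

\begin{proposition}\label{prop:infinity}
Let $(u,u',y)\neq0$ be a common zero of the forms $\mu_N^{\mathrm{top}}$. Then $\Delta\neq1$, $y\neq0$, and
$$u=y/n,\qquad u'=y/n',$$
where $n,n'$ are distinct non-zero integers such that $\Delta(t)$ divides $t^n-1$ and $t^{n'}-1$. Moreover, the number
$$\gamma=H_1(u,y)-H_1(u',y)+\tfrac14\big(u'+y^2/u'-u-y^2/u\big)$$
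is not zero.
\end{proposition}

\begin{proof}
Write $f=f_\ell$.

\textit{Case 1: $u=u'$.} Then $(u,y)\neq0$, and the hypothesis says that $(\partial_UH)(\eps u,\eps y)$ is a constant $c$, with $c=0$ if $\ell\geq1$. We have $\partial_UG[f]=-G[f''-f/4]$, so Lemma \ref{lemma:injective} gives $f''=(\frac14-c)f$. If $\ell=0$, this is impossible because $f$ has poles. If $\ell\geq1$, then $f$ is a multiple of $\sinh(x/2)$, so $R_\ell$ is constant. This is also impossible.

\textit{Case 2: $u\neq u'$ and $\ell\geq1$.} Write $R_\ell=\sum_{j\leq M}c_j\chi_j(e^x)$ with $M\geq1$ and $c_M\neq0$. By \eqref{eq:Gchi}, the hypothesis says that the exponential sum
$$\sum_{j\leq M}c_j\sum_{|i|\leq j}e^{\eps(iy-j(j+1)u)}$$
does not change when $u$ is replaced by $u'$. Choose an $\R$-linear form $\alpha\colon\C\to\R$ with $\alpha(u)\neq\alpha(u')$, and with $\alpha(y)\neq0$ unless $y=0$. After possibly exchanging $u$ and $u'$ and changing the sign of $\alpha$, we have $\alpha(u)>\max(\alpha(u'),0)$.

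On the exponents $iy-j(j+1)u$, the minimum of $\alpha$ is $-M|\alpha(y)|-M(M+1)\alpha(u)$. It is attained at a single complex number, whose total coefficient is $c_M$, or $(2M+1)c_M$ if $y=0$. On all the exponents $iy-j(j+1)u'$, the form $\alpha$ is strictly larger. This contradicts the linear independence of exponentials.

\textit{Case 3: $u\neq u'$ and $\ell=0$.} Now $f=\sinh(x/2)/\Delta(e^x)$, and the hypothesis says that
\begin{equation}\label{eq:leading}
G[f](\eps u,\eps y)=e^{c\eps}\,G[f](\eps u',\eps y),\qquad c=H_1(u,y)-H_1(u',y).
\end{equation}
We first determine when $fs_\kappa$ is entire. The set of poles of $f$ is non-empty and invariant under translation by $2i\pi$, and the zeros of $s_\kappa$ are simple. So if $fs_\kappa$ is entire, then $n=2\kappa$ is a non-zero integer and $\Delta(t)$ divides $t^n-1$. In that case $fs_\kappa$ is a Laurent polynomial in $e^{x/2}$.

By symmetry we may assume that $u\neq0$. Let $\kappa=y/2u$. Suppose first that $u'=0$. The right side of \eqref{eq:leading} is then the convergent series $e^{c\eps}/\Delta(e^{\eps y})$. By Lemma \ref{lemma:average}, the series $\langle fs_\kappa\rangle_u$ converges, and so $fs_\kappa$ is entire. Hence $y\neq0$, and $\langle fs_\kappa\rangle_u$ is a finite sum of exponentials. But $s_{y/2}(\eps)/\Delta(e^{\eps y})$ has poles, which is a contradiction.

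So $u'\neq0$. Let $\kappa'=y/2u'$. By Lemma \ref{lemma:average}, equation \eqref{eq:leading} becomes
\begin{equation}\label{eq:averages}
\tfrac1u\langle fs_\kappa\rangle_u=e^{\gamma\eps}\,\tfrac1{u'}\langle fs_{\kappa'}\rangle_{u'}.
\end{equation}
If $\gamma\neq0$, then $fs_\kappa$ and $fs_{\kappa'}$ are entire by Lemma \ref{lemma:borel}. The proposition follows, with $n=2\kappa$ and $n'=2\kappa'$.

It remains to exclude $\gamma=0$. Let $\omega=\sqrt{u'}/\sqrt u$ and $\rho=\kappa/\omega$. Since $\langle\cdot\rangle$ is injective, \eqref{eq:averages} gives $f(z)s_\kappa(z)=\omega^{-2}f(\omega z)s_{\kappa'}(\omega z)$. This can be rewritten as $f(z)s_\rho(\omega z)=f(\omega z)s_\rho(z)$. In other words, the function
$$\psi(z)=\frac{\sinh(z/2)}{\Delta(e^z)\,s_\rho(z)}$$
satisfies $\psi(\omega z)=\psi(z)$. It is holomorphic and non-zero at $0$, and it has poles. So it is not constant, and $\omega$ is a root of unity.

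The zeros of $\psi$ lie in $2i\pi\Z\setminus\{0\}$. If there is one, then $\omega$ is real. If there is none, then $s_\rho(2i\pi)=0$, so $\rho$ is real. The poles of $\psi$ then form an unbounded subset of a vertical strip, and again $\omega$ is real. Thus $\omega^2=1$, that is $u=u'$. This is a contradiction.
\end{proof}

\begin{remark}\label{rk:torus}
If $\Delta=1$, or if $\Delta$ divides no $t^n-1$, then $\mathcal{Z}_K$ has no point at infinity and is therefore finite. This can fail for other knots. Let $K$ be the $(p,p')$ torus knot, with the appropriate chirality. Surgery along $a/b$ is a lens space whenever $a-pp'b=\pm1$ \cite{Mos71}. By Proposition \ref{prop:congruence}, the $\lambda_N$ with $N\geq2$ vanish on the two lines $1-pp'u=\pm y$. So $\mathcal{Z}_K$ contains the line $pp'u=1-y$, $pp'u'=1+y$. Along this line $(u'-u)/y=2/pp'$ is not an integer. The next proposition shows that all curves in $\mathcal{Z}_K$ behave in this way.
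\end{remark}

\begin{proposition}\label{prop:curves}
The variety $\mathcal{Z}_K$ has dimension at most one. Each irreducible curve in $\mathcal{Z}_K$ lies in a plane $u-u'=cy$, where $c$ is rational and $0<|c|<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:infinity}, the set of points at infinity of $\mathcal{Z}_K$ is countable. It is algebraic, hence finite, and so $\dim\mathcal{Z}_K\leq1$.

Let $\mathcal{C}\subset\mathcal{Z}_K$ be an irreducible curve. Choose a branch of $\mathcal{C}$ at infinity, with local parameter $v$. By Proposition \ref{prop:infinity} we have $\Delta\neq1$, and the functions
$$a=1/y,\qquad b=u/y,\qquad b'=u'/y$$
are convergent power series in $v$, with $a(0)=0$, $b(0)=1/n$ and $b'(0)=1/n'$. Since $\Delta(\pm1)\neq0$ and $\Delta$ divides $t^n-1$ and $t^{n'}-1$, we have $|n|,|n'|\geq3$. Hence $0<|\frac1n-\frac1{n'}|\leq\frac23$, and it suffices to prove that
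\begin{equation}\label{eq:goal}
b-\frac1n=b'-\frac1{n'}.
\end{equation}

\textit{Step 1: all residues vanish.} We have $u\neq u'$ on the branch, so $\lambda_N(u,y)=\lambda_N(u',y)$ there for all $N\geq2$. Substitute $h=a\eps$. Then
$$F_K(u,y;a\eps)=\sum_k(a\eps)^k\,G[f_k](\eps b,\eps).$$
The series $F_K(u,y;a\eps)$ and $F_K(u',y;a\eps)$ differ by the factor $\exp\big(\eps(H_1(b,1)-H_1(b',1))\big)$. Let
$$A=\sum_k(a\eps)^k\big\langle f_k(x)\sinh(x/2b)\big\rangle_b,$$
and define $A'$ in the same way using $b'$. By Lemma \ref{lemma:average}, we have $A=e^{\gamma(v)\eps}A'$ for a power series $\gamma(v)$. Its value $\gamma(0)$ is the non-zero number $\gamma$ of Proposition \ref{prop:infinity}, taken at the point $(\frac1n,\frac1{n'},1)$.

Only finitely many $k$ contribute to each power of $v$. Also, the Taylor coefficients in $v$ of $f_k(\sqrt b\,w)\sinh(w/2\sqrt b)$ are even meromorphic functions of $w$. So $A$ and $A'$ lie in $\mathcal{B}[[v]]$, and so does $e^{(\gamma(v)-\gamma(0))\eps}A'$. We apply Lemma \ref{lemma:borel} to each coefficient of the identity
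$$A=e^{\gamma(0)\eps}\cdot e^{(\gamma(v)-\gamma(0))\eps}A'.$$
This gives $\res_{w_0}A=0$ for all $w_0\neq0$. By symmetry, the same holds for $A'$.

\textit{Step 2: a functional that does not depend on $b$.} Let $\mathcal{R}=\C[\eps^{\pm1}][[v]]$. Fix a pole $x_0$ of $f_0$. It is simple, and $e^{nx_0}=e^{n'x_0}=1$. For $g\in\mathcal{R}[[\xi]]$, define
$$I(g)=\sum_k(a\eps)^k\Res_{\xi=0}\big(g(\xi)f_k(x_0+\xi)\big)\in\mathcal{R}.$$
This functional involves neither $b$ nor $b'$. Modulo any power of $v$, it depends on only finitely many coefficients of $g$. Also $I(1)\neq0$, because its value at $v=0$ is the residue of $f_0$ at $x_0$.

Let $X\in x_0+4i\pi\Z$ and $w_0=X/\sqrt{b(0)}$. We write $\res_{w_0}A$ as an integral over a small circle around $w_0$, and substitute $\sqrt b\,w=X+\xi$. Recall that the $f_k$ have period $4i\pi$. After removing an invertible factor in $\mathcal{R}$, the equation $\res_{w_0}A=0$ becomes
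\begin{equation}\label{eq:residue}
I\Big(e^{(\xi^2+2X\xi)/4b\eps}\,\sinh\frac{X+\xi}{2b}\Big)=0.
\end{equation}

\textit{Step 3: conclusion.} Let $\delta=1/b-n$, which lies in $v\,\C[[v]]$. Introduce a variable $T$, and put
$$g_T(\xi)=\exp\Big(\frac{\xi^2+2T\xi}{4b\eps}+\frac{\delta T^2}{4\eps}\Big),\qquad Q(T)=I(g_T).$$
Each coefficient of $Q$, as a series in $v$, is a polynomial in $T$. Since $e^{nX}=1$, we have $e^{X/b}=e^{\delta X}$. Splitting the hyperbolic sine in \eqref{eq:residue} into two exponentials therefore gives
$$Q(X+\eps)=Q(X-\eps).$$
This holds for infinitely many $X$, so it holds identically. A periodic polynomial is constant, so $Q$ does not depend on $T$. That is, $I(\partial_Tg_T)=0$.

A direct computation gives
$$\partial_Tg_T-\delta b\,\partial_\xi g_T=\frac{n\xi}{2\eps}\,g_T,\qquad -\frac{\delta b}{n}=b-\frac1n.$$
Hence the relation
\begin{equation}\label{eq:moments}
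I(\xi g)=2\eps\Big(b-\frac1n\Big)\,I(\partial_\xi g)
\end{equation}
holds for $g=g_T$, and therefore for each Taylor coefficient of $g_T$ in $T$. The coefficient of $T^i$ is $e^{\xi^2/4b\eps}$ times a polynomial in $\xi$ of degree $i$, whose leading coefficient is invertible in $\mathcal{R}$. These coefficients span $\mathcal{R}[[\xi]]$ modulo any power of $\xi$. So \eqref{eq:moments} holds for all $g$.

Taking $g=\xi$, we get
$$I(\xi^2)=2\eps\Big(b-\frac1n\Big)I(1).$$
The same argument applied to $A'$ gives the same formula with $b'$ and $n'$. As $\mathcal{R}$ is a domain and $I(1)\neq0$, this proves \eqref{eq:goal}.
\end{proof}

We can now prove the three theorems, and we drop the standing assumption on $K$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $J_{K,n}\neq1$ for some $n$. By Corollary \ref{cor:equations}, a quantum cosmetic pair $\{a/b,a/b'\}$ gives a point $(u,u',y)=(\frac ba,\frac{b'}a,\frac1a)$ of $\mathcal{Z}_K$, and this point determines the pair. There, $(u-u')/y=b-b'$ is an integer. By Proposition \ref{prop:curves}, the point lies on no curve contained in $\mathcal{Z}_K$. So it is one of the finitely many isolated points of $\mathcal{Z}_K$.

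Conversely, assume that $J_{K,n}=1$ for all $n$. By Proposition \ref{prop:gauss}, we have $\tau_r(E_K(1/b))=\tau_r(E_O(1/b))=1$ whenever $r\nmid b$. So any two slopes of the form $1/b$ make a quantum cosmetic pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
By Proposition \ref{prop:infinity}, the forms $\mu_j^{\mathrm{top}}$ and $y$ have no common zero other than the origin. By the Nullstellensatz, there are $N$ and $D$ such that every monomial of degree $D$ in $u,u'$ is a combination of $y$ and of the $\mu_j^{\mathrm{top}}$ with $j\leq N$. The coefficients of these combinations can be taken homogeneous and rational. Choose $r_0>N+4$ larger than all the primes in their denominators.

Let $r>r_0$, and give $y$ the value $1/a$ in $\F_r$. Modulo $\mu_2,\ldots,\mu_N$, every monomial of degree $D$ in $u,u'$ is then equal to a polynomial of smaller degree. So the algebra $\F_r[u,u']/(\mu_2,\ldots,\mu_N)$ has dimension at most $B=D(D+1)/2$, and these polynomials have at most $B$ common zeros in $\F_r^2$.

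By Corollary \ref{cor:equations}(i), an $r$-cosmetic pair with $r\nmid bb'(b-b')$ gives such a zero, namely $(b/a,b'/a)$. This zero determines $b$ and $b'$ mod $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twoknots}]
Suppose that the invariants of the two $a/b$-surgeries agree for infinitely many primes. By Proposition \ref{prop:congruence}, every coefficient of the series $F_K-F_{K'}$ vanishes at $(u,y)=(\frac ba,\frac1a)$.

Let $k$ be the least index at which the functions $f_k$ of the two knots differ, and let $f\neq0$ be their difference. For $m\geq 0$, the coefficient of $h^{k+m}$ in $F_K-F_{K'}$ is a polynomial of degree at most $m$. Its part of degree $m$ is that of $G[f]$. By Lemma \ref{lemma:injective}, these forms have no common zero other than the origin. So the common zero set of the coefficients has no point at infinity, and it is finite.
\end{proof}

\begin{remark}\label{rk:effective}
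The polynomials $\mu_N$ can be computed from finitely many colored Jones polynomials, by \eqref{eq:Fhabiro}. For $N$ large, $\mu_2,\ldots,\mu_N$ already define $\mathcal{Z}_K$. One may therefore add equations until their zero set consists of finitely many points together with curves as in Proposition \ref{prop:curves}. This procedure stops for every knot with a non-trivial colored Jones polynomial. It returns a finite list that contains all quantum cosmetic pairs of the knot.
\end{remark}

\begin{thebibliography}{BHW99}

\bibitem[BG96]{BG96} D.~Bar-Natan and S.~Garoufalidis, \emph{On the Melvin--Morton--Rozansky conjecture}, Invent. Math. \textbf{125} (1996), 103--133.

\bibitem[BBL08]{BBL08} A.~Beliakova, C.~Blanchet and T.~T.~Q. Le, \emph{Unified quantum invariants and their refinements for homology 3-spheres with 2-torsion}, Fund. Math. \textbf{201} (2008), 217--239.

\bibitem[BL07]{BL07} A.~Beliakova and T.~T.~Q. Le, \emph{Integrality of quantum 3-manifold invariants and a rational surgery formula}, Compos. Math. \textbf{143} (2007), 1593--1612.

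\bibitem[BHW99]{BHW99} S.~Bleiler, C.~Hodgson and J.~Weeks, \emph{Cosmetic surgery on knots}, Geom. Topol. Monogr. \textbf{2} (1999), 23--34.

\bibitem[BL90]{BL90} S.~Boyer and D.~Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. \textbf{405} (1990), 181--220.

\bibitem[DLM24]{DLM24} A.~Daemi, T.~Lidman and M.~Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.

\bibitem[Det21]{Det21} R.~Detcherry, \emph{A quantum obstruction to purely cosmetic surgeries}, arXiv:2102.11323.

\bibitem[FPS22]{FPS22} D.~Futer, J.~Purcell and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

\bibitem[Gor91]{Gor91} C.~McA. Gordon, \emph{Dehn surgery on knots}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), Math. Soc. Japan, 1991, 631--642.

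\bibitem[GMP16]{GMP16} S.~Gukov, M.~Mari\~no and P.~Putrov, \emph{Resurgence in complex Chern--Simons theory}, arXiv:1605.07615.

\bibitem[Hab08]{Hab08} K.~Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. \textbf{171} (2008), 1--81.

\bibitem[Han23]{Han23} J.~Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, J. Eur. Math. Soc. \textbf{25} (2023), 1627--1670.

\bibitem[Ich26]{Ich26} K.~Ichihara, \emph{Purely cosmetic surgeries on knots with low-span Jones polynomials}, arXiv:2609.32507.

\bibitem[IW19]{IW19} K.~Ichihara and Z.~Wu, \emph{A note on Jones polynomial and cosmetic surgery}, Comm. Anal. Geom. \textbf{27} (2019), 1087--1104.

\bibitem[Ito20]{Ito20} T.~Ito, \emph{On LMO invariant constraints for cosmetic surgery and other surgery problems for knots in $S^3$}, Comm. Anal. Geom. \textbf{28} (2020), 321--349.

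\bibitem[Jef92]{Jef92} L.~Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. \textbf{147} (1992), 563--604.

\bibitem[KM91]{KM91} R.~Kirby and P.~Melvin, \emph{The 3-manifold invariants of Witten and Reshetikhin--Turaev for $\mathrm{sl}(2,\C)$}, Invent. Math. \textbf{105} (1991), 473--545.

\bibitem[Le08]{Le08} T.~T.~Q. Le, \emph{Strong integrality of quantum invariants of 3-manifolds}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2941--2963.

\bibitem[Lee26]{Lee26} S.-J. Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem[Lic93]{Lic93} W.~B.~R. Lickorish, \emph{Distinct 3-manifolds with all $\mathrm{SU}(2)_q$ invariants the same}, Proc. Amer. Math. Soc. \textbf{117} (1993), 285--292.

\bibitem[Mos71]{Mos71} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

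\bibitem[NW15]{NW15} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[Oht96]{Oht96} T.~Ohtsuki, \emph{A polynomial invariant of rational homology 3-spheres}, Invent. Math. \textbf{123} (1996), 241--257.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ren26]{Ren26} Q.~Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem[Roz98a]{Roz98a} L.~Rozansky, \emph{The universal $R$-matrix, Burau representation, and the Melvin--Morton expansion of the colored Jones polynomial}, Adv. Math. \textbf{134} (1998), 1--31.

\bibitem[Roz98b]{Roz98b} L.~Rozansky, \emph{On $p$-adic properties of the Witten--Reshetikhin--Turaev invariant}, arXiv:math/9806075.

\bibitem[TS18]{TS18} R.~Tuzun and A.~Sikora, \emph{Verification of the Jones unknot conjecture up to 22 crossings}, J. Knot Theory Ramifications \textbf{27} (2018), 1840009.

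\end{thebibliography}

\end{document}
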